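# A short proof of the Weil-étale formula for Artin L-values at zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran proved that the leading coefficient at $s=0$ of the Artin L-function of a finitely generated Galois module $M$ is, up to sign, the Weil-étale Euler characteristic of $j_*M$. We give a short proof in which Euler characteristics are compared only along inclusions of finite index. This comparison is a count of kernels and cokernels, and it already forces finite modules to have Euler characteristic 1. We need no determinants of exact sequences, no general multiplicativity theorem, and no appeal to Tate's global Euler characteristic formula. The proof works over every number field.

## 1. The theorem

Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. Put $X=\operatorname{Spec}O_{K,S}$, and let $j:\operatorname{Spec}K\to X$ be the generic point.

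A *module* is a finitely generated abelian group $M$ with a continuous action of $G_K$. Torsion is allowed. We write $L_S(M,s)$ for the Artin L-function of $M\otimes\mathbb C$ without the Euler factors at $S$, and $L_S^*(M,0)$ for its leading coefficient at $0$.

A *sheaf* is a $\mathbb Z$-constructible étale sheaf on $X$. It is *constructible* if its stalks are finite. For example, $j_*M$ is a sheaf, and its stalk at a closed point with inertia group $I$ is $M^I$.

Let $H^i_c(F)$ be the cohomology of the mapping fibre of $R\Gamma(X,F)\to\bigoplus_{v\in S}R\Gamma(K_v,F)$. There is an exact sequence
$$0\to H^0_c(F)\to H^0(X,F)\to\bigoplus_{v\in S}H^0(K_v,F)\to H^1_c(F)\to H^1(X,F)\to\cdots. \tag{1}$$
Put
$$Q(F)=\operatorname{coker}\Big(H^0(X,F)\to\bigoplus_{v\in S}H^0(K_v,F)\Big),\qquad U(F)=\operatorname{Hom}_X(F,\mathbb G_m).$$
Both groups are finitely generated, the second by (AV) in §3. The *regulator pairing* is
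$$Q(F)\times U(F)\to\mathbb R,\qquad \langle (a_v),\phi\rangle=\sum_{v\in S}\log|\phi(a_v)|_v ,$$
with normalized absolute values. It is well defined by the product formula. If $H^1(X,F)$ is finite, then $Q(F)$ has finite index in $H^1_c(F)$, so the pairing extends uniquely to $H^1_c(F)\times U(F)$.

Call $F$ *strong* if $H^0_c(F)$, $H^1(X,F)$ and $H^2_c(F)$ are finite and the regulator pairing is perfect after tensoring with $\mathbb R$.

For a pairing $A\times B\to\mathbb R$ of finitely generated abelian groups that is perfect over $\mathbb R$, put
$$\rho(A,B)=\frac{|\det\langle a_i,b_k\rangle|}{|A_{\rm tor}|\,|B_{\rm tor}|},$$
where $(a_i)$ and $(b_k)$ are bases modulo torsion. The *Weil-étale Euler characteristic* of a strong sheaf is
$$\chi(F)=|H^0_c(F)|\cdot|H^2_c(F)|\cdot\rho\big(H^1_c(F),U(F)\big). \tag{2}$$

**Theorem.** *For every module $M$, the sheaf $j_*M$ is strong, and*
$$\operatorname{ord}_{s=0}L_S(M,s)=\operatorname{rank}\operatorname{Hom}_X(j_*M,\mathbb G_m),\qquad L_S^*(M,0)=\pm\chi(j_*M).$$

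When $K$ is totally imaginary and $S$ is the set of archimedean places, this is the main theorem of Tran's paper [T1, Proposition 3.13 and Theorem 4.14]. In §5 we check that the definitions agree.

## 2. Earlier proofs, and what is new

Formulas of this kind go back to Ono [O], Lichtenbaum [L], and Bienenfeld and Lichtenbaum (see the introduction of [T1]). Tate [Ta, II.6.8] proved a related result for rational characters. Tran proved the Weil-étale form in [T1]. In [T2] he treated all $K$ and $S$, for torsion-free $M$. Geisser and Suzuki [GS] proved the function field analogue. The most general result is due to A. Morin [M1], who treats all $\mathbb Z$-constructible sheaves and determines the sign. We do not reprove these two refinements.

The proofs of Tran and Morin reduce to the class number formula by Artin induction. The reduction rests on three preliminary results.

1. **Multiplicativity in short exact sequences.** Tran proves this with a calculus of determinants of exact sequences [T1, Theorem 4.12 and §6]. Morin uses determinants of functorial Weil-étale complexes.
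2. **Invariance under finite push-forward.** Tran proves this with the norm theorem for Ext groups [T1, Lemma 3.8, Propositions 3.9 and 4.9].
3. **The case of finite modules.** Both reduce this to Tate's global Euler characteristic formula. Later Morin [M2, §1.1], using a remark of Chen, observed that it also follows from multiplicativity and a theorem of Swan [Sw] on the Grothendieck group of $\mathbb Z[G]$.

What is new here is the proof, which replaces all three by short direct arguments.

- In place of (1), we treat only inclusions with finite quotient (Lemmas 1 and 2). The real vector spaces carrying the regulator do not change along such an inclusion, so counting suffices.
- In place of (2), we compute one group of units (Lemma 3).
- We prove (3) from the finite-index case alone (Lemma 4), without quoting Tate's or Swan's theorem. The point is that a lattice can be isomorphic to a proper sublattice, and the quotient must then have $\chi=1$.

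The individual devices are classical. Kernel–cokernel indices of isogenies occur in the work of Ono and Tate. The algebra in Lemma 4 adapts Swan's induction arguments, in the spirit of the Chen–Morin remark. Its reduction to cyclic subgroups also occurs in Tate's proof of his formula [Mi, I.5].

## 3. Three classical inputs

Besides basic algebraic number theory and étale sheaf theory, we use three results. The proofs of Tran and Morin use all three as well. Write $A^D=\operatorname{Hom}(A,\mathbb Q/\mathbb Z)$.

**(AV) Artin–Verdier duality** [Mi, II.3.1]. *For a sheaf $F$, the groups $U(F)$ and $\operatorname{Ext}^1_X(F,\mathbb G_m)$ are finitely generated, and there are natural isomorphisms*
$$H^3_c(F)\cong U(F)^D,\qquad H^2_c(F)\cong\operatorname{Ext}^1_X(F,\mathbb G_m)^D.$$
*If $F$ is constructible, all $H^i_c(F)$ and $H^i(X,F)$ are finite.*

Milne defines $H^i_c$ with Tate cohomology at the archimedean places. By the five lemma this makes no difference for $i\ge2$. It does not affect the finiteness assertion either, since the local cohomology groups of a finite module are finite.

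**(CN) The unit theorem and class number formula** [Ta, I.2]. *Let $E/K$ be finite. Let $h$, $R$ and $r$ be the class number, regulator and unit rank of the ring $O_{E,S}$ of $S$-integers of $E$. Then $r+1$ is the number of places of $E$ above $S$, $R\neq0$, and*
$$\zeta_{E,S}(s)\sim-\frac{hR}{|\mu_E|}\,s^r\qquad(s\to0).$$

**(AI) Artin induction** [Se, §13.1, Theorem 30]. *Let $G$ be a finite group and $M$ a finitely generated $\mathbb Z[G]$-module. There are $n\ge1$ and finite direct sums $P,P'$ of modules $\mathbb Z[G/H]$, with $H$ cyclic, such that $P'\otimes\mathbb Q\cong(M^n\oplus P)\otimes\mathbb Q$.*

The submodule $|M_{\rm tor}|\cdot(M^n\oplus P)$ is torsion-free and of finite index. Clearing denominators embeds $P'$ in it. So (AI) gives an embedding
$$P'\hookrightarrow M^n\oplus P\quad\text{with finite cokernel.}\tag{3}$$

## 4. The proof

Two facts are immediate. First, $F\oplus F'$ is strong if and only if both summands are, and then $\chi(F\oplus F')=\chi(F)\chi(F')$. Second, by (AV), every constructible sheaf $C$ is strong, with
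$$\chi(C)=\prod_{i=0}^3|H^i_c(C)|^{(-1)^i}.\tag{4}$$

For a homomorphism $f:A\to A'$ with finite kernel and cokernel, put $z(f)=|\operatorname{coker}f|/|\ker f|$. If $A$ and $A'$ are finitely generated, the snake lemma gives
$$z(f)=|\det f|\cdot|A'_{\rm tor}|/|A_{\rm tor}|,$$
where the determinant is taken modulo torsion. Hence, if $A'$ is paired with $B$ and we pull the pairing back along $f$, then
$$\rho(A,B)=z(f)\,\rho(A',B).\tag{5}$$
The same holds in the second variable.

**Lemma 1.** *Let $0\to F\to F'\to C\to0$ be an exact sequence of sheaves with $C$ constructible. Then $U(F)$ and $U(F')$ have the same rank, and $F$ is strong if and only if $F'$ is. In that case $\chi(F')=\chi(F)\chi(C)$.*

*Proof.* Since $C$ has finite cohomology, the maps $f_i:H^i_c(F)\to H^i_c(F')$ and $H^1(X,F)\to H^1(X,F')$ have finite kernel and cokernel. By (AV), $f_3$ is the dual of the restriction map $g:U(F')\to U(F)$. So $g$ has finite kernel and cokernel, and $z(g)=z(f_3)^{-1}$.

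It follows that the ranks agree, and that the finiteness conditions for a strong sheaf hold for both sheaves or for neither. Suppose they hold. Then
$$\langle f_1a,\phi\rangle=\langle a,g\phi\rangle\qquad(a\in H^1_c(F),\ \phi\in U(F')),$$
because this is true by definition on the finite-index subgroup $Q(F)$. So one regulator pairing is perfect over $\mathbb R$ if and only if the other is.

In that case, compute $\rho(H^1_c(F),U(F'))$ by (5) in each variable:
$$z(f_1)\,\rho\big(H^1_c(F'),U(F')\big)=z(g)\,\rho\big(H^1_c(F),U(F)\big).$$
Together with (2), this gives
$$\frac{\chi(F')}{\chi(F)}=\frac{z(f_0)\,z(f_2)}{z(f_1)\,z(f_3)}.$$
The long exact sequence shows that $\ker f_0=0$ and $|H^i_c(C)|=|\operatorname{coker}f_i|\,|\ker f_{i+1}|$ for $i=0,1,2$. Also $|H^3_c(C)|=|\operatorname{coker}f_3|$, since $U(C)=\ker g$. So the right-hand side equals (4). ∎

Write $\chi(M)$ for $\chi(j_*M)$ and $r(M)$ for the rank of $U(j_*M)$.

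**Lemma 2.** *Let $M\subset M'$ be modules with $M'/M$ finite. Then $r(M)=r(M')$, and $j_*M$ is strong if and only if $j_*M'$ is. In that case*
$$\chi(M')=\chi(M)\,\chi(M'/M).\tag{6}$$

*Proof.* The sheaf $C=j_*M'/j_*M$ is a subsheaf of the constructible sheaf $j_*(M'/M)$, with the same generic stalk. By Lemma 1, applied twice, it suffices to show that $j_*(M'/M)/C$ has $\chi=1$.

This quotient is a finite direct sum of sheaves $\iota_*A$, where $\iota$ is the inclusion of a closed point and $A$ is a finite $\hat{\mathbb Z}$-module. We have $H^i_c(\iota_*A)=H^i(\hat{\mathbb Z},A)$. These groups vanish for $i\ge2$. For $i=0,1$ they are the kernel and cokernel of $\mathrm{Frob}-1$ on $A$, which have the same order. ∎

**Lemma 3.** *The Theorem holds for $M=\mathbb Z[G_K/G_E]$, for every finite extension $E/K$.*

*Proof.* Let $\pi:Y=\operatorname{Spec}O_{E,S}\to X$, and let $S_E$ be the set of places of $E$ above $S$. Since $Y$ is normal, $F=j_*M$ equals $\pi_*\mathbb Z$, and $H^1(Y,\mathbb Z)=0$. Since $\pi$ is finite, $\pi_*$ is exact and commutes with base change. So the sequence (1) for $F$ is the sequence (1) for $\mathbb Z$ on $Y$. This gives
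$$H^0_c(F)=H^1(X,F)=0,\qquad H^1_c(F)=\mathbb Z^{S_E}/\mathbb Z,\qquad H^2_c(F)=\operatorname{Pic}(Y)^D,$$
the last by (AV) on $Y$.

To find $U(F)$, take as a basis of $M$ the $K$-embeddings $\sigma:E\to\bar K$. By adjunction,
$$\operatorname{Hom}_X(F,j_*\mathbb G_m)=\operatorname{Hom}_{G_K}(M,\bar K^\times)=E^\times,$$
where $u\in E^\times$ corresponds to $\phi_u:\sigma\mapsto\sigma(u)$. Looking at stalks, $\phi_u$ lands in the subsheaf $\mathbb G_m$ exactly when $\phi_u(M^I)$ consists of $\mathfrak P$-units for every prime $\mathfrak P$ of $\bar K$ not above $S$, with inertia group $I$. Now $M^I$ is spanned by the sums over $I$-orbits, and the $\mathfrak P$-adic valuation of $\sigma(u)$ is constant on each orbit. Hence $U(F)=O_{E,S}^\times$.

For $w\in S_E$ above $v$, the basis vector $e_w$ of $\mathbb Z^{S_E}$ is the sum of the $K$-embeddings $E\to\bar K_v$ that induce $w$. Therefore
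$$\langle e_w,\phi_u\rangle=\log|N_{E_w/K_v}u|_v=\log|u|_w .$$
This is the classical regulator pairing. Thus $F$ is strong and $\chi(F)=hR/|\mu_E|$. Since $L_S(M,s)=\zeta_{E,S}(s)$, the lemma follows from (CN). ∎

Apply Lemmas 2 and 3 to the embedding (3), with $G$ a finite quotient of $G_K$ through which the action on $M$ factors. They show that $j_*(M^n\oplus P)$ is strong. Hence **$j_*M$ is strong for every module $M$**, and (6) holds for every inclusion of finite index.

**Lemma 4.** *If $N$ is a finite module, then $\chi(N)=1$.*

*Proof.* Let $G$ be a finite quotient of $G_K$ through which the action factors. By (6), the value of $\chi$ on a finite $G$-module is the product of its values on the composition factors.

*Step 1: $N=\operatorname{Ind}_H^GN_0$, with $H=\langle\gamma\rangle$ cyclic.* Induction is exact, so we may assume that $N_0$ is simple. Then $N_0$ is a finite field quotient of $\mathbb Z[H]$, in which $\gamma$ is a root of a cyclotomic polynomial $\Phi_d$ with $d$ dividing $|H|$. So $N_0=O/\mathfrak p$, where $O=\mathbb Z[\zeta_d]$, $\gamma$ acts as $\zeta_d$, and $\mathfrak p$ is a nonzero prime ideal.

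Choose $k\ge1$ with $\mathfrak p^k$ principal. In the chain of $H$-modules
$$\mathfrak p^k\subset\mathfrak p^{k-1}\subset\dots\subset\mathfrak p\subset O,$$
each successive quotient is isomorphic to $N_0$, and the two ends are isomorphic to each other. Induce the chain to $G$ and apply (6) at each step. This gives $\chi(N)^k=1$, so $\chi(N)=1$.

*Step 2: the general case.* We may assume that $N$ is simple, hence killed by a prime $p$. Apply (3) to the trivial module $\mathbb Z$. This gives lattices $A=P'\subset B=\mathbb Z^n\oplus P$ with $B/A$ finite.

Compare the filtrations $pA\subset A\subset B$ and $pA\subset pB\subset B$. Since $pB/pA\cong B/A$, the modules $A/pA$ and $B/pB$ have the same composition factors. Tensoring with $N$ over $\mathbb F_p$ is exact, so the same is true of $A\otimes N$ and $B\otimes N$. Hence
$$\chi(P'\otimes N)=\chi(N)^n\,\chi(P\otimes N).$$
Since $\mathbb Z[G/H]\otimes N\cong\operatorname{Ind}_H^GN$, Step 1 gives $\chi(P\otimes N)=\chi(P'\otimes N)=1$. So $\chi(N)=1$. ∎

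**End of the proof of the Theorem.** Given $M$, choose an embedding (3). Lemmas 2 and 4 give
$$\chi(M)^n\,\chi(P)=\chi(P'),\qquad n\,r(M)+r(P)=r(P').$$
Since (3) is an isomorphism over $\mathbb Q$, we also have
$$L_S(M,s)^n\,L_S(P,s)=L_S(P',s).$$
The Theorem holds for $P$ and $P'$ by Lemma 3. Comparing orders and leading coefficients at $s=0$ gives
$$\operatorname{ord}_{s=0}L_S(M,s)=r(M),\qquad |L_S^*(M,0)|^n=\chi(M)^n.$$
The Euler factors of $L_S(M,s)$ have rational coefficients, so $L_S^*(M,0)$ is real. Therefore $L_S^*(M,0)=\pm\chi(M)$. ∎

## 5. Agreement with Tran's definitions

Let $K$ be totally imaginary and $S$ the set of archimedean places. Then $H^i(K_v,F)=0$ for $i>0$, so $H^2_c(F)=H^2(X,F)$. The group $\bigoplus_vH^0(K_v,F)$ is Tran's $H^0(X,F_B)$, and our pairing is his. Thus "strong" means exactly "strongly $\mathbb Z$-constructible" in the sense of [T1, Definition 3.1].

Up to a shift, his complex $D_F$ [T1, Definition 4.1] is the mapping fibre of the map
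$$\tau_{\le1}R\Gamma(X,F)\ \oplus\ \tau_{\ge2}R\mathrm{Hom}\big(R\mathrm{Hom}_X(F,\mathbb G_m),\mathbb Z[-2]\big)\longrightarrow\bigoplus_{v\in S}H^0(K_v,F),$$
which is restriction on the first summand and zero on the second. For strong $F$, its four cohomology groups are therefore
$$H^0_c(F),\qquad H^1_c(F),\qquad W,\qquad (U(F)_{\rm tor})^D.$$
The last two come from the universal coefficient theorem, which exhibits $W$ as an extension of $\operatorname{Hom}(U(F),\mathbb Z)$ by the finite group $\operatorname{Ext}^1_X(F,\mathbb G_m)^D=H^2_c(F)$.

His Euler characteristic [T1, Definition 4.4] is the alternating product of the orders of the torsion subgroups of these four groups, multiplied by $|\det\theta|$. Here
$$\theta:H^1_c(F)\otimes\mathbb R\to W\otimes\mathbb R=\operatorname{Hom}(U(F),\mathbb R)$$
is induced by the regulator pairing, and the determinant is taken in integral bases. This is exactly (2).

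Finally, $Q(F)$ has index $|H^1(X,F)|$ in $H^1_c(F)$. Let $R(F)$ be the absolute determinant of the pairing on $Q(F)\times U(F)$. For $F=j_*M$ we have $H^0_c(F)=0$, so (5) puts the Theorem in the explicit form
$$L^*(M,0)=\pm\frac{|H^2(X,F)|\;R(F)}{|H^1(X,F)|\;|U(F)_{\rm tor}|\;|Q(F)_{\rm tor}|}.$$
If $M$ is torsion-free, then $Q(F)_{\rm tor}=0$, and this is Tran's formula for tori [T1, Corollary 4.15]. If $M$ is finite, it reads
$$\prod_{i=0}^3|H^i(X,j_*M)|^{(-1)^i}=|M|^{[K:\mathbb Q]/2}.$$
This is Tate's global Euler characteristic formula in étale form (compare [Mi, II.2.13]). It is an input to Tran's proof and a consequence of ours.
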